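# Embedding in a short perfect code

Claude

*Autonomous unpublished manuscript*

*Every binary 1-error-correcting code of length $m$ can be embedded in a 1-perfect code of length $m^{3/2+o(1)}$; for Steiner systems and for codes of growing distance, length $m^{1+o(1)}$ suffices.*

Given a binary 1-error-correcting code $C$ of length $m$, we build a 1-perfect code $P$ of length
$$n\le m^{3/2}\,2^{O(\sqrt{\log m})}$$
in which $C$ is *embedded*, that is, $C=\{x \mid (x,0^{n-m})\in P\}$. Avgustinovich and Krotov [1] found such an embedding with $n=2^m-1$ and asked how small $n$ can be. If $C$ corrects $t$ errors, our exponent improves to $1+1/(2\lceil t/2\rceil)$, which tends to the optimal value $1$. We do not reach the exponent $1$ for all codes. We show instead that $3/2$ is the exact limit for the kind of switching used here.

The exponent $1$ is reached for codes of small weight. In particular, every partial Steiner triple system of order $m$ is contained in the Steiner triple system of a 1-perfect code of length $m^{1+o(1)}$. The same holds for partial Steiner quadruple systems and extended 1-perfect codes. The published lengths are exponential in these cases too [1, 13].

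Notation:

- $F=GF(2)$, and logarithms are binary. A binary word is identified with its support, and $\oplus$ is the symmetric difference. A *$t$-code* is a code with distance at least $2t+1$.
- $A$ is a vector space over $F$ with $N\ge m+1$ elements.
- $\hat C$ is the 1-code $C$ extended by a parity check. Its $m+1$ coordinates are *placed* at distinct points of $A$. So its words are even subsets of $A$ at mutual distances at least $4$.
- $U$ is a finite vector space over $F$, with a vector $\zeta$ and a linear function $T:U\to F$ such that $T(\zeta)=1$.
- $G:=A\times U$, and $A$ is identified with $A\times\{0\}$. For $x\subseteq G$, $\sigma(x)$ is the sum of the elements of $x$.
- An *extended 1-perfect code* is a family of even subsets of $G$ such that every odd subset is at distance $1$ from exactly one member. An example is the coset of the extended Hamming code
$$H:=\{x\subseteq G \mid |x| \text{ is even},\ \sigma(x)=(0,\zeta)\}.$$
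- For $c\in\hat C$ and $u\in U$, put $\iota_c(u):=(T(u)\sigma(c),\,u)$ and $W_c:=\iota_c(U)$. The cosets $a+W_c$, $a\in A$, are the *cells* of $c$. They partition $G$, and each contains exactly one point of $A$.
- An *array* is an element $f=(f_a)_{a\in A}$ of $U^A$, and $\Sigma f:=\sum_a f_a$. A *line* consists of the $|U|$ arrays that have prescribed entries in all positions but one.
- The *class* $[f]_c$ consists of all $x\subseteq G$ such that, for every $a\in A$, the set $(x\oplus c)\cap(a+W_c)$ is even and has the sum $\iota_c(f_a)$. For a fixed $c$, the classes are disjoint. A word $x\in[f]_c$ has $\sigma(x)=\sigma(c)+\iota_c(\Sigma f)$, so $[f]_c\subseteq H$ whenever $\Sigma f=\zeta$.
- A *trade* is a function $g:U^A\to\mathbb Z$ with zero sum over every line. It is *rooted* if $g(0)\ge1$, $g\ge-1$ everywhere, and $\Sigma f=\zeta$ for every array $f$ with $g(f)=-1$. Such arrays are called *negative*.
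- For an array $d$ and $X\subseteq A$, the array $d_X$ agrees with $d$ on $X$ and is zero elsewhere. If all entries of $d$ are nonzero, then for any array $p$ the *box*
$$B(p,d):=\sum_{X\subseteq A}(-1)^{|X|}\,\mathbf 1_{p+d_X}$$
is a trade. Here $\mathbf 1$ denotes an indicator function.
- Words $c,c'\in\hat C$ *conflict with index $j$* if $\delta:=\sigma(c)+\sigma(c')$ is nonzero and $c\oplus c'$ is a union of $j$ pairs of the form $\{a,a+\delta\}$. Then $\delta=\sigma(c\oplus c')=j\delta$, so $j$ is odd. Since $2j\ge4$, we have $j\ge3$.

For $|U|=2$, a box is the switching of a linear component, which goes back to Vasil'ev [14]. Etzion and Vardy [3] switched disjoint components of different directions simultaneously. The embedding of [1] spends one such switching on each codeword, and this plan was extended to $q$-ary codes and partitions in [12, 6]. Short codes are examined in [9], and embedding in MDS codes in [11]. For larger $U$, our classes come from the generalized concatenation of Phelps [10]. Successive switchings appear in [2], and preparing one trade by others is also the idea of the cascades of Keevash [5]. We borrow three standard devices: the independence of the columns of a BCH check matrix [8], linearized polynomials as in rank-metric codes [4], and the polynomial form of the colouring trick of Linial [7]. The new ingredient is the tree of boxes in Lemma 3.

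We first turn trades into perfect codes.

**Lemma 1.** *Suppose that a rooted trade $g_c$ is given for each $c\in\hat C$, and that the classes $[f]_c$ with $g_c(f)=-1$ are pairwise disjoint. Then $C$ is embedded in a 1-perfect code of length $N|U|-1$.*

*Proof.* On the even subsets of $G$, define
$$\pi:=\mathbf 1_H+\sum_{c\in\hat C}\ \sum_{f\in U^A}g_c(f)\,\mathbf 1_{[f]_c}.$$
The classes with negative coefficients are disjoint subsets of $H$, so $\pi\ge0$.

Fix an odd set $y$ and a word $c\in\hat C$. If $y\oplus c$ meets more than one cell of $c$ in an odd set, then no neighbour of $y$ lies in a class of $c$. Otherwise there is exactly one such cell. The neighbours of $y$ lying in classes of $c$ are then the sets $y\oplus\{z\}$ with $z$ in this cell, and their arrays run once through a line. In both cases, the terms belonging to $c$ sum to zero over the neighbours of $y$. Hence $\pi$ sums to $1$ over these neighbours. Being nonnegative and integral, $\pi$ is the indicator of an extended 1-perfect code.

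Now let $x\subseteq A$ be even. Then $x\notin H$, because $\zeta\ne0$. Each cell contains only one point of $A$, so $x\in[f]_c$ holds only for $c=x$ and $f=0$. Thus $\pi(x)>0$ if and only if $x\in\hat C$. Deleting the parity coordinate of $\hat C$ gives the required code. △

**Lemma 2.** *Suppose that $c\neq c'$ and that $[f]_c$ meets $[f']_{c'}$. Put $\delta:=\sigma(c)+\sigma(c')$. Then $\delta\ne0$, and*
$$f_a+f_{a+\delta}=f'_a+f'_{a+\delta}\quad\text{for all }a\in A.$$
*Moreover, $c\oplus c'$ is the union of those pairs $\{a,a+\delta\}$ for which $T(f_a+f_{a+\delta})=1$. In particular, $c$ and $c'$ conflict.*

*Proof.* Let $x$ lie in both classes, and write $c\oplus c'=(x\oplus c)\oplus(x\oplus c')$. If $\delta=0$, then $c$ and $c'$ have the same cells. The subset $c\oplus c'$ of $A$ meets each of them evenly, so it is empty, a contradiction.

Thus $\delta\ne0$. Since $\iota_c(u)+\iota_{c'}(u)=(T(u)\delta,0)$, the set $\Gamma:=\{a,a+\delta\}+W_c$ is also equal to $\{a,a+\delta\}+W_{c'}$. Therefore $z:=(c\oplus c')\cap\Gamma$ is an even subset of $\{a,a+\delta\}$, and
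$$\sigma(z)=\iota_c(f_a+f_{a+\delta})+\iota_{c'}(f'_a+f'_{a+\delta}).$$
The $U$-component of this equality gives the first claim. The $A$-component then reads $\sigma(z)=T(f_a+f_{a+\delta})\,\delta$, which gives the second. △

So a competing codeword sees only the sums of the entries of $f$ over pairs. We want these sums to be varied enough to carry information about $c$. In a single box $B(0,d)$ with constant $d$, they take only one nonzero value. We therefore cancel the negative arrays of this box by further boxes, and repeat. Equal symbols annihilate in a pair, so progress is measured by the symbols of odd multiplicity. The main work is done in the next lemma.

**Lemma 3.** *Let $r\ge3$ be fixed. There are a space $\Lambda$ of dimension $O_r(\sqrt{\log N})$, with $\zeta$ and $T$ as above, and a rooted trade $g$ on $\Lambda^A$ with the following property. Take any negative array $f$ and any partition of $A$ into pairs $\{a,b\}$. If exactly $j$ of the pair sums $f_a+f_b$ have $T(f_a+f_b)=1$, then the span of all the pair sums has dimension at least $\min(j,r)$.*

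*Proof.* Put
$$h:=\lceil\sqrt{\log N}\,\rceil,\qquad L:=2^h,\qquad k:=2r(h+2),$$
so that $L^h\ge N$. Let $E$ be the smallest field of characteristic $2$ with more than $k(2rL+1)$ elements. A *colour* is a vector $(\xi,\xi^2,\dots,\xi^{2r})$ with $\xi\in E$. By the Vandermonde determinant,

(∗) *any set of at most $2r$ nonzero colours is linearly independent.*

For each $i=1,\dots,k$, reserve $2rL+1$ nonzero colours *for step $i$*, using no colour twice. Let
$$\Lambda:=F\times F^k\times E^{2r}.$$
Its dimension over $F$ is $O_r(h)$. The three components of an element are its *mark*, its $k$ *flags*, and its *colour part*. Let $T$ be the mark, and let $\zeta:=(1,1^k,0)$.

*The tree.* We grow a tree whose nodes carry arrays. The root carries $0$ and has depth $0$. For each inner node $p$ we choose an array $d=d(p)$, and the children of $p$ are the arrays $p+d_X$ with $|X|$ odd.

An inner node is *open* if an even number of its entries have mark $1$, and *closed* otherwise. The colour parts of the entries of an inner node will be colours. They divide $A$ into *colour classes*, which are odd or even according to their size. The *height* of a colour class $S$ is the least $e\ge0$ with $|S|\le L^e$; it is at most $h$.

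For an inner node $p$ of depth $i-1$, there are three rules.

(a) *The node $p$ is open and has fewer than $2r$ odd colour classes.* Split each odd class of height $e\ge1$ into at most $L$ parts of size at most $L^{e-1}$. A one-element class forms one part. Assign distinct colours of step $i$ to all these parts. Assign one further colour of step $i$ to all positions of the even classes. Choose $d_a$ so that adding it to $p_a$

- replaces the colour by the assigned one,
- changes flag $i$ and no other flag,
- changes the mark if and only if $\{a\}$ is a colour class of $p$.

(b) *The node $p$ is open and has at least $2r$ odd colour classes.* Choose every $d_a$ so that it changes the mark and flag $i$, and nothing else. All children of $p$ are then closed.

(c) *The node $p$ is closed.* Put $d_a:=\gamma:=\zeta+\Sigma p$ for all $a$.

The children produced by (c) are the leaves, and all other nodes are inner. In an inner node of depth $i-1$, each of the flags $1,\dots,i-1$ is raised in an odd number of positions, and no other flag is raised. So in (c), the vector $\gamma$ has flags $1,\dots,i-1$ equal to $0$ and flag $i$ equal to $1$. It also has mark $0$. In particular, $d$ has no zero entries under any of the rules. Every leaf $f$ satisfies $\Sigma f=\Sigma p+\gamma=\zeta$.

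Under (a), a one-element colour class remains a one-element colour class. A mark changes only at such a position, which at the same time receives a nonzero colour. By induction,

(∗∗) *in a node produced by* (a), *each position with mark $1$ has a nonzero colour that no other position has.*

*The depth is at most $k$.* For an open node $p$, let $\Phi(p)$ be the sum of $h+1-\operatorname{height}(S)$ over its odd colour classes $S$. Each term lies between $1$ and $h+1$. We claim that $\Phi$ strictly increases from $p$ to any open child $p+d_X$. Such a child is produced by (a).

Each odd class $S$ of $p$ breaks into $S\setminus X$ and the intersections of $X$ with the parts of $S$. The nonempty pieces are colour classes of the child. At least one of them is odd, and its height is at most that of $S$. So no term of $\Phi$ is lost or decreased.

Since the child is open, $X$ contains an even number of one-element classes. But $|X|$ is odd, so $|X\cap S|$ is odd for some class $S$ with $|S|>1$. If $S$ is even, then $S\setminus X$ is an additional odd class of the child. If $S$ is odd, then some part of $S$ meets $X$ in an odd class of smaller height than $S$. This proves the claim.

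Hence (a) is applied only at depths at most $(2r-1)(h+1)$. Every leaf has depth at most $(2r-1)(h+1)+3\le k$, so the flags and colours suffice.

*The trade.* Suppose that the path to a leaf uses the set $X$ at its $i$th step. The other steps of the path do not change flag $i$. So this flag is raised in the leaf exactly on $X$. Two paths that part at step $i$ therefore end in different arrays. Put
$$g:=\sum_{p\text{ inner}}B(p,d(p)).$$
For an inner node $p$ other than the root, the term $\mathbf 1_p$ of its own box cancels the term $-\mathbf 1_p$ in the box of its parent. Thus
$$g=\mathbf 1_0+(\text{a nonnegative function})-\sum_{f\text{ a leaf}}\mathbf 1_f .$$
The leaves are distinct and have the sum $\zeta\neq0$. So $g$ is a rooted trade, and all its negative arrays are leaves.

*The pair sums.* Let $f$ be a leaf whose parent $p$ has depth $i-1$, and let $\gamma$ be as in (c). Denote by $V_f$ and $V_p$ the spans of the pair sums of $f$ and of $p$. Then $V_f+\langle\gamma\rangle=V_p+\langle\gamma\rangle$. Also $\gamma\notin V_p$, because flag $i$ vanishes on $V_p$. Hence $\dim V_f\ge\dim V_p$. As $T(\gamma)=0$, the number $j$ is the same for $f$ and $p$. It remains to show that $\dim V_p\ge\min(j,r)$.

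Suppose that $p$ was produced by (a). Choose $\min(j,r)$ pairs, each containing a position with mark $1$, and add the colours over any nonempty set of these pairs. At most $2r$ colours occur, and by (∗∗) some nonzero colour occurs exactly once. By (∗), the sum is nonzero. So the chosen pair sums are independent.

Suppose that $p$ was produced by (b). Then at least $2r$ colours occur in $p$ an odd number of times. Join two different colours by an edge if they occur together on a pair. A colour of odd multiplicity is not isolated, so this graph contains a forest with $r$ edges. Any nonempty set of these edges has between $2$ and $2r$ vertices of odd degree, and at most one of those is the zero colour. By (∗), the corresponding $r$ pair sums are independent. △

From here to the end of the proof of the Theorem, $N$ is the power of $2$ with $2(m+1)\le N<4(m+1)$. We now attach information about $c$ to the symbols of Lemma 3.

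**Lemma 4.** *Let $r\ge3$ be fixed. Suppose that the words of $\hat C$ carry labels from a set of size $M$, and that any two words that conflict with index less than $r$ have different labels. Then $C$ is embedded in a 1-perfect code of length at most*
$$M\,m^{1+1/(r-1)}\,2^{O_r(\sqrt{\log m})}.$$

*Proof.* Take $\Lambda$ and $g$ from Lemma 3. Let $K_1$ and $K_2$ be the smallest fields of characteristic $2$ with
$$|K_1|\ge\max(M,|\Lambda|),\qquad |K_2|\ge\max(N^{1/(r-1)},|\Lambda|).$$
Fix $F$-linear maps $\rho_1:\Lambda\to K_1$ and $\rho_2:\Lambda\to K_2$, each with the kernel $\{0,\zeta\}$. Regard the label of $c$ as an element $\chi(c)$ of $K_1$. Fix an injection of $A$ into $K_2^{r-1}$, and let $(b_0(c),\dots,b_{r-2}(c))$ be the image of $\sigma(c)$. The map
$$\varphi_c(\lambda):=\Bigl(\chi(c)\rho_1(\lambda),\ \sum_{i=0}^{r-2}b_i(c)\,\rho_2(\lambda)^{2^i}\Bigr)$$
from $\Lambda$ to $K_1\times K_2$ is $F$-linear and vanishes at $\zeta$.

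Put $U:=\Lambda\times K_1\times K_2$, with the distinguished vector $(\zeta,0,0)$ and with $T$ read from the first component. For $f\in\Lambda^A$, let $f^c\in U^A$ have the entries $(f_a,\varphi_c(f_a))$. Define $g_c(f^c):=g(f)$, and let $g_c$ vanish on all other arrays. A line of $U^A$ either misses the image of $f\mapsto f^c$ or meets it in the image of a line. So $g_c$ is a trade. It is rooted because $\varphi_c$ is linear and $\varphi_c(\zeta)=0$.

We check the hypothesis of Lemma 1. Suppose that $c\ne c'$, that $f$ and $\tilde f$ are negative arrays of $g$, and that $[f^c]_c$ meets $[\tilde f^{c'}]_{c'}$. By Lemma 2, the words $c,c'$ conflict with some index $j$. Exactly $j$ of the pair sums $f_a+f_{a+\delta}$ have $T=1$, and $\varphi_c$ agrees with $\varphi_{c'}$ on all the pair sums. By Lemma 3,
$$\dim\ker(\varphi_c+\varphi_{c'})\ge\min(j,r)\ge3.\tag{1}$$

If $j<r$, then $\chi(c)\ne\chi(c')$. The kernel is then $\{0,\zeta\}$, contrary to (1).

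Let $j\ge r$. Since $\sigma(c)\ne\sigma(c')$, the second component of $\varphi_c+\varphi_{c'}$ is a nonzero polynomial in $\rho_2(\lambda)$ of degree at most $2^{r-2}$. The kernel therefore has at most $2^{r-1}$ elements, again contrary to (1).

So Lemma 1 applies, and $N|U|\le4MN^{1+1/(r-1)}|\Lambda|^3$. △

For codes of small weight, a good placement of the coordinates makes few labels necessary.

**Lemma 5.** *Let $r\ge3$ be fixed, and let all words of $\hat C$ have weight at most $w$, where $w\ge2$. For a suitable placement of the coordinates, labels as in Lemma 4 exist with $M\le(w\log N)^{O_r(1)}$.*

*Proof.* Call a conflict between $c$ and $c'$ *internal* if one of its pairs $\{a,a+\delta\}$ lies inside $c$ or inside $c'$. In any other conflict, $c'\setminus c$ is a translate of $c\setminus c'$. We treat the two kinds separately and give each word both labels.

Internal conflicts can be handled for any placement. View $A$ as the space of polynomials over $F$ of degree less than $\log N$. Take a field $K$ of characteristic $2$ with $w^2\log N<|K|\le2w^2\log N$. For each $c$, the sums of two distinct elements of $c$ form at most $w^2$ nonzero polynomials. So some $\xi_c\in K$ is a root of none of them. Label $c$ by $\xi_c$ together with the value of $\sigma(c)$ at $\xi_c$. If $c$ and $c'$ have equal labels, then $\delta$ vanishes at $\xi_c=\xi_{c'}$. Hence they have no internal conflict.

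For the other conflicts, put $\mu:=m+1$ and place the $\mu$ coordinates by a uniformly random injection. Fix a word $c$ and a set $Y\subseteq c$ of size $j$, where $3\le j<r$. Let $\mathcal L$ be the family of all $j$-sets $Z$ of coordinates that are disjoint from $c$ and satisfy $(c\setminus Y)\cup Z\in\hat C$. No $j-1$ coordinates lie in two members of $\mathcal L$, so
$$|\mathcal L|\le\frac1j\binom{\mu}{j-1}\le\frac{\mu^{j-1}}{j!}.$$

Fix $Z\in\mathcal L$, and condition on the places of all coordinates outside $Z$ and of one coordinate in $Z$. At most $j$ translates of $Y$ pass through the latter place, and each can be filled in $(j-1)!$ ways. At least $N-\mu\ge\mu$ places are always free. So $Z$ becomes a translate of $Y$ with conditional probability at most $j!/\mu^{j-1}$.

It follows that $\mathcal L$ contains $s$ pairwise disjoint translates of $Y$ with probability at most
$$\frac{|\mathcal L|^s}{s!}\Bigl(\frac{j!}{\mu^{j-1}}\Bigr)^s\le\frac1{s!}.$$
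There are at most $(\mu+1)^ww^r$ choices of $(c,Y)$. This is less than $s!$ for some $s=O_r(w\log N)$. So there is a placement in which none of these events occurs, and we fix it.

A translate of $Y$ meets at most $j^2$ translates of $Y$. Hence each family $\mathcal L$ contains fewer than $sr^2$ translates of $Y$. Each word therefore takes part in fewer than $sr^2w^r$ non-internal conflicts of index less than $r$. A greedy labelling with $sr^2w^r$ labels separates all of them. △

**Theorem.**

(i) *For every fixed $t\ge1$, each $t$-code of length $m$ is embedded in a 1-perfect code of length at most*
$$m^{1+1/(2\lceil t/2\rceil)}\;2^{O_t(\sqrt{\log m})}.$$
*In particular, each 1-code is embedded in a 1-perfect code of length at most $m^{3/2}\,2^{O(\sqrt{\log m})}$.*

(ii) *For every $\varepsilon>0$ there is $\eta>0$ such that, for all large $m$, each 1-code of length $m$ whose words have weight at most $m^\eta$ is embedded in a 1-perfect code of length at most $m^{1+\varepsilon}$.*

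*Proof.* (i) The distance of $\hat C$ is at least $2t+2$. So the index of any conflict is an odd number not less than $t+1$, and hence at least $r:=2\lceil t/2\rceil+1$. Apply Lemma 4 with this $r$, any placement, and $M=1$.

(ii) Choose $r\ge3$ with $1/(r-1)\le\varepsilon/2$, and apply Lemma 5 with $w=\lfloor m^\eta\rfloor+1$. If $\eta$ is small enough and $m$ is large, then $M\le m^{\varepsilon/4}$. Now apply Lemma 4. △

**Remark 1.** A $t$-code is also a $t'$-code for every $t'\le t$. So (i) gives the length $m^{1+o(1)}$ whenever the distance of the code tends to infinity, however slowly. The blocks of a partial Steiner system $S(w-1,w,m)$ with $w\ge3$, together with the zero word, form a 1-code. For fixed $w$, part (ii) therefore gives the length $m^{1+o(1)}$. The cases $w=3$ and $w=4$ are the statements made at the beginning.

**Remark 2.** No other choice of trades in Lemma 1 can lower the exponent $3/2$. More precisely, *for all large $m$ there is a 1-code $C$ of length $m$ such that the hypothesis of Lemma 1 forces*
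$$N|U|=\Omega\bigl(m^{3/2}/\sqrt{\log m}\,\bigr),$$
*whatever $A$, $U$, $\zeta$, $T$ and the placement may be.*

To see this, put $J:=\lfloor m/(8\log m)\rfloor$. There are at most $2^{m/2}$ families $\mathcal F$ of at most $J$ pairwise disjoint triples of coordinates. Greedily assign to them odd words $x_{\mathcal F}$ of length $m+1$ at mutual distances at least $10$. The words $x_{\mathcal F}\oplus Y$ with $Y\in\mathcal F$ form an even code with distance at least $4$. Take it as $\hat C$.

Given a placement, the triples fall into at most $N^2$ translation classes, and a triple meets at most $9$ of its translates. So some family $\mathcal F$ consists of translates of one triple and has
$$|\mathcal F|\ge\min\Bigl(J,\ \frac1{9N^2}\binom{m+1}3\Bigr).$$

Let $Y\in\mathcal F$ and $c=x_{\mathcal F}\oplus Y$. Sum $g_c$ over the arrays that vanish outside $Y$ and have prescribed values of $T$ on $Y$. Since $g_c$ is a trade, this sum changes sign when one prescribed value is changed. It is positive for the values $0,0,0$, since $g_c(0)\ge1$ and every negative array $f$ has $T(\Sigma f)=1$. Hence some negative array $f$ vanishes outside $Y$ and has $T(f_a)=1$ for all $a\in Y$. Its class contains the word
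$$x_{\mathcal F}\cup\{(a+\sigma(c),f_a)\mid a\in Y\}.$$
The three points $a+\sigma(c)$ do not change when $Y$ is translated. As $\Sigma f=\zeta$, there are at most $|U|^2$ words of this form. They must be distinct for different $Y\in\mathcal F$. So $|U|^2\ge|\mathcal F|$, and the bound follows from $N>m$.

Let $n(m)$ be the least length of 1-perfect codes that suffices for all 1-codes of length $m$. With the lower bound noted in [1], for large $m$ we now have
$$2m+1\le n(m)\le m^{3/2+o(1)}.$$
Whether $n(m)$ is linear, or even $m^{1+o(1)}$, remains open. By Remark 2, a smaller exponent would need switchings beyond those of Lemma 1.

**References**

[1] S. V. Avgustinovich, D. S. Krotov. Embedding in a perfect code. *J. Combin. Des.* 17 (2009), 419–423.

[2] S. V. Avgustinovich, F. I. Solov'eva. Construction of perfect binary codes by sequential shifts of $\tilde\alpha$-components. *Probl. Inf. Transm.* 33 (1997), 202–207.

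[3] T. Etzion, A. Vardy. Perfect binary codes: constructions, properties, and enumeration. *IEEE Trans. Inf. Theory* 40 (1994), 754–763.

[4] E. M. Gabidulin. Theory of codes with maximum rank distance. *Probl. Inf. Transm.* 21 (1985), 1–12.

[5] P. Keevash. The existence of designs. arXiv:1401.3665.

[6] D. S. Krotov, E. V. Sotnikova. Embedding in $q$-ary 1-perfect codes and partitions. *Discrete Math.* 338 (2015), 1856–1859.

[7] N. Linial. Locality in distributed graph algorithms. *SIAM J. Comput.* 21 (1992), 193–201.

[8] F. J. MacWilliams, N. J. A. Sloane. *The Theory of Error-Correcting Codes.* North-Holland, 1977.

[9] P. R. J. Östergård, O. Pottonen, K. T. Phelps. The perfect binary one-error-correcting codes of length 15: Part II—Properties. arXiv:0903.2749.

[10] K. T. Phelps. A general product construction for error correcting codes. *SIAM J. Algebraic Discrete Methods* 5 (1984), 224–228.

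[11] V. N. Potapov. Embedding in MDS codes and Latin cubes. arXiv:2109.14962.

[12] A. M. Romanov. On the admissible families of components of Hamming codes. arXiv:1202.0349.

[13] A. M. Romanov. On the embedding of constant-weight codes into perfect codes. *J. Appl. Ind. Math.* 10 (2016), 556–559.

[14] Yu. L. Vasil'ev. On nongroup close-packed codes (in Russian). *Problemy Kibernetiki* 8 (1962), 337–339.
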